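\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=30truemm]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[dfn]{Example}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Quasi-affineness of Calabi-Yau moduli]{Quasi-affineness of moduli spaces of Calabi-Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a condition on the Hodge numbers of a Calabi-Yau manifold of arbitrary dimension which forces its moduli space to be quasi-affine.
It reads $\chi>-24$ in dimension $3$ and $h^{1,1}\geqq h^{2,1}+3h^{3,1}$ in dimension $4$.
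This strengthens the theorems of Fang-Lu on the non-existence of complete curves, and it provides the extension of their fourfold theorem to higher dimensions, which they left open.
The main step is an Arakelov-type inequality, which bounds every variation of Hodge structure on the moduli space by the Hodge line bundle.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Borcherds \cite{Bo} proved that the moduli space of Enriques surfaces is quasi-affine, by constructing an automorphic form which vanishes exactly on the discriminant locus.
Yoshikawa \cite{Yo} identified the norm of this form with an analytic torsion, and Pappas \cite{Pa} recovered the quasi-affineness from the Grothendieck-Riemann-Roch theorem.
In contrast, there are non-isotrivial complete families of smooth polarized K3 surfaces \cite{BKPS}.
In this paper, we ask which Calabi-Yau manifolds behave like Enriques surfaces.

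The relevant torsion is that of Bershadsky-Cecotti-Ooguri-Vafa \cite{BCOV}, which was normalized to a holomorphic invariant in \cite{FLY} and \cite{EFM}.
Fang-Lu \cite{FL} applied its curvature equation to complete curves in the moduli space.
They call a Calabi-Yau $n$-fold $Z$ primitive if the period map of $H^k(Z)$ is constant for all $k<n$.
For primitive $Z$, they showed that there is no complete curve in either of the following cases:
\begin{align}\label{e-FL}
 \text{(a)}\quad (-1)^n\chi(Z)<24,\qquad\qquad
 \text{(b)}\quad n=4\ \text{ and }\ \chi(Z)>24\,(h^{3,1}(Z)+2).
\end{align}
They remark in \cite[\S 3]{FL} that no analogue of (b) is known in higher dimensions.
More recently, Eriksson-Freixas i Montplet \cite[\S 1.1]{EF} pointed out that positivity of the boundary exponents of the BCOV invariant yields quasi-plurisubharmonic exhaustion functions on some moduli spaces.

The curvature equation is an alternating sum over all cohomological degrees.
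The lower bounds for its terms are due to Griffiths.
To go beyond (\ref{e-FL}), one also needs upper bounds, for Hodge bundles which are not expressed by the tangent bundle of the moduli space.
We prove such bounds. They hold pointwise, and for this reason they give regular functions, not only the absence of complete curves.
No hypothesis on the degenerations of $Z$ is needed.

\medskip

We now state the results.
A Calabi-Yau $n$-fold is a connected complex projective manifold $Z$ of dimension $n\geqq3$ with trivial canonical bundle and with $h^{0,q}(Z)=0$ for $0<q<n$.
Fix a polarization of $Z$, and let $\M$ be the connected component containing $Z$ of the coarse moduli space of polarized Calabi-Yau manifolds.
Write $h^{p,q}=h^{p,q}(Z)$ and set
\begin{align}\label{e-b}
 b(Z)=\sum_{p+q\ \mathrm{even}}(p-q)^2h^{p,q}\ -\
 \begin{cases}
  2 & (n \text{ odd}),\\
  8n-4+(4n-10)\,h^{n-1,1} & (n\text{ even}).
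 \end{cases}
\end{align}

\begin{thm}[Theorem \ref{t-main}]\label{t-0-1}
The moduli space $\M$ is quasi-affine in each of the following cases.
\begin{enumerate}
\item $n$ is odd and $\chi(Z)>12\,b(Z)$.
\item $n$ is even and $\chi(Z)\geqq12\,b(Z)$.
\item $(-1)^n\chi(Z)<24$, and the period map of $H^k(Z)$ is constant whenever $n-k$ is odd.
\end{enumerate}
\end{thm}

Case (3) contains (a).
Since $b(Z)=2h^{3,1}+4$ for $n=4$, case (2) contains (b), removes the primitivity assumption from it, and extends it to all even dimensions.
Note that $b(Z)$ does not involve the numbers $h^{p,p}$.
Thus, if $\M$ contains a complete curve, the Picard number of $Z$ is bounded explicitly by the off-diagonal Hodge numbers.
In low dimensions we obtain the following.

\begin{thm}[Theorem \ref{t-low}]\label{t-0-2}
\begin{enumerate}
\item If $n=3$ and $h^{2,1}<h^{1,1}+12$, then $\M$ is quasi-affine.
\item If $n=4$ and $h^{1,1}\geqq h^{2,1}+3h^{3,1}$, then $\M$ is quasi-affine.
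\item If $n=4$ and $h^{1,1}>h^{2,1}+h^{3,1}$, then the open subset of $\M$ on which the Yukawa coupling is a GIT semistable quartic form is quasi-affine.
\end{enumerate}
\end{thm}

In particular, at least one member of every mirror pair of Calabi-Yau threefolds has a quasi-affine moduli space.
Our conditions are sufficient but not necessary, as the quintic threefold shows, and we do not decide quasi-affineness outside these ranges.

The upper bound behind these theorems is as follows.
Let $S\to\M$ be the smooth finite cover given by a level structure, let $\lambda$ be the line bundle on $S$ with fiber $H^{n,0}$, and let $\omega_{WP}$ be its first Chern form, that is, the Weil-Petersson form.

\begin{thm}[Theorem \ref{t-upper}]\label{t-0-3}
Let $V$ be any polarized variation of Hodge structure of weight $k$ on $S$, with Hodge filtration $F^\bullet$.
Set $\ell_p=\sum_{i\geqq p}(2i-k)\rk(F^i/F^{i+1})$.
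Then for every $\varepsilon>0$ there is a smooth hermitian metric $h_\varepsilon$ of moderate growth on $\det F^p$ such that
$$
 c_1(\det F^p,h_\varepsilon)\leqq(2\ell_p+\varepsilon)\,\omega_{WP}.
$$
\end{thm}

On a complete curve in $S$ this gives $\deg F^p\leqq2\ell_p\deg\lambda$.
Unlike the usual Arakelov inequalities, the bound does not involve the genus of the curve.
The metric $h_\varepsilon$ is built from the iterates of the Higgs field.
Iterating the Higgs field is the method of Viehweg-Zuo \cite{VZ}, and weighted sums of the norms of iterated Kodaira-Spencer maps were used by To-Yeung \cite{TY} to prove hyperbolicity.
Here we measure the iterates by the Weil-Petersson metric, whose bisectional curvature is bounded below.

\medskip

The plan is as follows.
Section 1 collects the known facts that we use.
In Section 2, we compare the Hodge bundles with $\lambda$ and prove Theorem \ref{t-0-3}.
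In Section 3, we deduce Theorems \ref{t-0-1} and \ref{t-0-2}.
Section 4 contains examples.

\section{Preliminary}

\subsection{Moderate metrics}

Let $U$ be a smooth quasi-projective variety and let $E$ be an algebraic vector bundle on $U$.
Choose a smooth projective compactification $\overline U$ such that $D=\overline U\setminus U$ is a normal crossing divisor and $E$ extends to a vector bundle $\overline E$.
Let $h_0$ be a smooth metric on $\overline E$, and let $\|s_D\|<1$ be a smooth norm of the canonical section of $\OO(D)$.

\begin{dfn}
A smooth hermitian metric $h$ on $E$ is moderate if there exist $C,N>0$ with
$C^{-1}\|s_D\|^{2N}h_0\leqq h\leqq C\|s_D\|^{-2N}h_0$.
\end{dfn}

An algebraic homomorphism of vector bundles has poles of finite order along $D$, so this notion is independent of the choices.
It is preserved by direct sums, tensor products, duals and pullbacks.
It also passes to algebraic subbundles and quotient bundles, because a subbundle of $E$ extends to a subbundle of $\overline E$ after a modification of $\overline U$ along $D$.

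For a hermitian holomorphic vector bundle $E$ with Chern curvature $\Theta$, a tangent vector $w$ of type $(1,0)$, and a vector $e\in E$ over the same point, we set
$$
 R_E(w,e)=\langle\Theta(w,\bar w)e,e\rangle .
$$
If $E'\subset E$ is a holomorphic subbundle with the induced metric, then
\begin{align}\label{e-sub}
 R_{E'}(w,e)\leqq R_E(w,e)\qquad(e\in E').
\end{align}
For a line bundle $L$ with local holomorphic frame $e$, we write
$$
 \rho_L(w)=R_L(w,e)/|e|^2=-(\partial\bar\partial\log|e|^2)(w,\bar w).
$$
We use additive notation in $\Pic(U)_{\mathbb Q}$.
A metric on $A\in\Pic(U)_{\mathbb Q}$ means a metric on a line bundle $L$ of class $aA$ for some integer $a>0$, and we put $\rho_A=\rho_L/a$.

\subsection{Hodge bundles}

All variations of Hodge structure are assumed to be polarized and to have an integral lattice.
Let $V$ be such a variation of weight $k$ on $U$.
We denote its Hodge bundles by $E^p=F^p/F^{p+1}$, and its Higgs field by $\theta:E^p\to E^{p-1}\otimes\Omega^1_U$.
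For a tangent vector $w$, let $\theta_w$ be the corresponding endomorphism of $E=\bigoplus_pE^p$, and let $\theta_w^*$ be its adjoint for the Hodge metric.
We have $[\theta_v,\theta_w]=0$.
Norms of linear maps are Hilbert-Schmidt norms.

\begin{thm}\label{t-hodge}
The bundles $F^p$ and the map $\theta$ are algebraic for the algebraic structure in which the flat connection is regular, and the Hodge metric is moderate.
For $e\in E^p$,
\begin{align}\label{e-curv}
 R_{E^p}(w,e)=|\theta_we|^2-|\theta_w^*e|^2.
\end{align}
\end{thm}

\begin{proof}
See \cite{Gr} for the curvature formula, \cite[Theorem 4.13]{Sc} for the algebraicity, and \cite[\S 5]{CKS} for the norm estimates.
\end{proof}

Taking the trace of (\ref{e-curv}) and summing over the indices $\geqq p$, we get
\begin{align}\label{e-detF}
 \rho_{\det F^p}(w)=\bigl|\theta_w|_{E^p}\bigr|^2.
\end{align}
The polarization identifies $F^{k+1-p}$ with $(V/F^p)^*$, and $\det V$ has order at most $2$. Hence
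\begin{align}\label{e-dual}
 \det F^p=\det F^{k+1-p}\quad\text{in }\Pic(U)_{\mathbb Q}.
\end{align}

\subsection{The moduli space}

Set $m=h^{n-1,1}$.
If $m=0$, then $\M$ is a point, so we assume $m\geqq1$.
The polarized deformations of $Z$ form a connected separated Deligne-Mumford stack, which is smooth of dimension $m$ by \cite{Ti}, \cite{To}.
Its coarse space is $\M$.

\begin{thm}\label{t-viehweg}
The space $\M$ is quasi-projective, and a power of the line bundle with fiber $H^{n,0}$ descends to an ample line bundle on $\M$.
\end{thm}

\begin{proof}
See \cite[Theorem 1.13]{Vi}.
\end{proof}

We add a level structure in the usual way (cf.\ \cite{Sz}).
Take a connected finite \'etale Galois cover of the stack which trivializes $(H^*(Z,\mathbb Z)/\mathrm{torsion})\otimes\mathbb Z/3$.
Let $\Gamma$ be its Galois group and $S$ its coarse space. Then $\M=S/\Gamma$.
A stabilizer group of this cover is finite, so it acts trivially on $H^*(Z,\mathbb Q)$ by Minkowski's lemma.
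It therefore acts trivially on $H^1(Z,T_Z)=\operatorname{Hom}(H^{n,0},H^{n-1,1})$, and hence on the Kuranishi space.
Thus $S$ is a smooth quasi-projective variety, locally isomorphic to the Kuranishi space, and the cohomology in degree $k$ descends to a variation of Hodge structure $V_k$ on $S$.
We polarize $V_k$ by the Lefschetz decomposition, and write $F_k^p$ and $E_k^p$ for its Hodge bundles.

The line bundle $\lambda=E^n_n$ is ample on $S$ by Theorem \ref{t-viehweg}.
The Higgs field gives an algebraic isomorphism
\begin{align}\label{e-KS}
 T_S\cong\operatorname{Hom}(\lambda,E_n^{n-1}).
\end{align}
The metric on $T_S$ for which (\ref{e-KS}) is an isometry is the Weil-Petersson metric. We denote its norm by $|w|$.
By (\ref{e-detF}), the Hodge metric satisfies
\begin{align}\label{e-WP}
 \rho_\lambda(w)=|w|^2.
\end{align}

\subsection{The BCOV relation}

The Griffiths line bundle of $V_k$ is
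$$
 G_k=\sum_{p=1}^k\det F_k^p=\sum_{p}p\det E_k^p .
$$
We need the following algebraic form of the curvature equation for the BCOV torsion (\cite{BCOV}, \cite{FL}, \cite{EFM}).
It is well known, and we include the short proof.

\begin{prop}\label{p-BCOV}
In $\Pic(S)_{\mathbb Q}$ we have
$$
 \sum_{k=0}^{2n}(-1)^kG_k=\frac{\chi(Z)}{12}\,\lambda .
$$
\end{prop}

\begin{proof}
By \cite[Proposition 2.6]{Vs} and resolution of singularities, there is a smooth quasi-projective variety $S'$ with a smooth projective family $f:\mathscr Z\to S'$ whose classifying map $S'\to S$ is proper, surjective and generically finite.
The pullback $\Pic(S)_{\mathbb Q}\to\Pic(S')_{\mathbb Q}$ is injective by the projection formula.
By the regularity of the Gauss-Manin connection, $E^p_{p+q}$ pulls back to $R^qf_*\Omega^p_f$ as an algebraic bundle.

Let $x_1,\dots,x_n$ be the Chern roots of the relative tangent bundle $T_f$, and $c_i$ its Chern classes.
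Differentiating $\prod_ix_i(1-ye^{-x_i})/(1-e^{-x_i})$ at $y=1$, we find
\begin{align*}
 \sum_p(-1)^pp\operatorname{ch}(\Omega_f^p)\operatorname{td}(T_f)
 &=-\sum_i\frac{x_i}{e^{x_i}-1}\prod_{j\neq i}x_j\\
 &=-c_{n-1}+\frac n2c_n-\frac1{12}c_1c_n+\cdots .
\end{align*}
We have $c_1=-f^*\lambda$ and $f_*c_n=\chi(Z)$.
The assertion is now the codimension one part of the Grothendieck-Riemann-Roch theorem in the rational Chow ring of $S'$.
\end{proof}

\section{Comparison between the Hodge bundles and $\lambda$}

In this section, we bound each $G_k$ from both sides by multiples of $\lambda$, with respect to the following order.

\begin{dfn}
Let $U\subset S$ be Zariski open and let $A\in\Pic(U)_{\mathbb Q}$.
We write $A\succeq0$ if, for every $\varepsilon>0$, there is a moderate metric on $A$ with $\rho_A(w)\geqq-\varepsilon|w|^2$ for all $w\in T_U$.
We write $A\succeq B$, or $B\preceq A$, if $A-B\succeq0$.
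\end{dfn}

The classes $A\succeq0$ are closed under sums and positive rational multiples.

\subsection{Lower bounds}

The two lemmas of this subsection are known.
For the first, see \cite[\S 2]{FL}. For the second, see \cite{Lu} and \cite{Zu}.

\begin{lem}\label{l-lower}
We have $G_k\succeq0$ for all $k$, and $G_n\succeq2\lambda$.
If the period map of $V_k$ is constant, then also $G_k\preceq0$.
\end{lem}

\begin{proof}
By Theorem \ref{t-hodge} and (\ref{e-detF}), the Hodge metric on $\det F^p_k$ is moderate and semipositive, and it is flat when $\theta=0$.
By (\ref{e-dual}), the two summands $\det F^n_n$ and $\det F_n^1$ of $G_n$ are equal to $\lambda$.
\end{proof}

\begin{lem}\label{l-K}
There is a rational number $\delta>0$ such that $K_S\succeq\delta\lambda$.
\end{lem}

\begin{proof}
Let $E=\bigoplus_pE^p_n$.
By (\ref{e-KS}), the map $v\mapsto\theta_v$ embeds $T_S$ as an algebraic subbundle of $\operatorname{End}E$.
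In this proof we compute curvatures for the induced metric, which is moderate.
Apply (\ref{e-curv}) to the variation $\operatorname{End}V_n$, whose Higgs field is $\operatorname{ad}\theta$.
By (\ref{e-sub}) and $[\theta_w,\theta_v]=0$, we obtain
$$
 R_{T_S}(w,v)\leqq-\bigl|[\theta_w^*,\theta_v]\bigr|^2\leqq0 .
$$
For $w\neq0$, sum this over an orthonormal basis whose first vector is proportional to $w$. This gives
$\rho_{K_S}(w)\geqq|[\theta_w^*,\theta_w]|^2/|\theta_w|^2$.

Let $P$ be the endomorphism of $E$ acting on $E^p_n$ by $p$.
Then $\operatorname{Tr}([\theta_w^*,\theta_w]P)=|\theta_w|^2$.
By the Cauchy-Schwarz inequality,
$$
 \rho_{K_S}(w)\geqq|\theta_w|^2/|P|^2\geqq|w|^2/|P|^2 .
$$
Since $|P|^2=\sum_pp^2h^{p,n-p}$ is a constant integer, we may take $\delta=|P|^{-2}$ by (\ref{e-WP}).
\end{proof}

\subsection{Upper bounds}

From now on, $\Omega=\Omega^1_S$ carries the dual of the Weil-Petersson metric.
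This metric is moderate by (\ref{e-KS}) and Theorem \ref{t-hodge}.
The next lemma is one side of the Strominger formula for its curvature.

\begin{lem}\label{l-WP}
For $j\geqq0$ and $\alpha\in\Omega^{\otimes j}$, we have $R_{\Omega^{\otimes j}}(w,\alpha)\leqq2j\,|w|^2|\alpha|^2$.
\end{lem}

\begin{proof}
The map $\theta_w:\lambda\to E_n^{n-1}$ has norm $|w|$, and so does its adjoint.
By (\ref{e-curv}), the eigenvalues of the hermitian endomorphism $\Theta(w,\bar w)$ of $E^{n-1}_n$ are therefore at least $-|w|^2$.
By (\ref{e-WP}), its eigenvalues on $\Omega=\lambda\otimes(E_n^{n-1})^*$ are at most $2|w|^2$.
Its eigenvalues on $\Omega^{\otimes j}$ are sums of $j$ of these.
\end{proof}

\begin{prop}\label{p-key}
Let $W$ be a variation of Hodge structure on $S$, with Hodge bundles $E^p$.
Assume that $E^a$ has rank one and that $E^p=0$ for $p<a-\ell$, where $\ell\geqq0$.
Then for every $\varepsilon>0$ there is a moderate metric on $E^a$ such that
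$$
 \rho_{E^a}(w)\leqq(2\ell+\varepsilon)|w|^2 .
$$
\end{prop}

\begin{proof}
Set $B_j=E^{a-j}\otimes\Omega^{\otimes j}$, with the tensor product of the Hodge metric and the Weil-Petersson metric.
Let $\theta^j:E^a\to B_j$ be the $j$-th iterate of the Higgs field.
Equip $B=\bigoplus_{j=0}^{\ell}B_j$ with the moderate metric
$$
 \|(u_0,\dots,u_\ell)\|^2=\sum_{j=0}^\ell\varepsilon^{-j}|u_j|^2 .
$$
Consider the algebraic homomorphism
$$
 \iota:E^a\to B,\qquad\iota(s)=(s,\theta s,\dots,\theta^\ell s).
$$
Its first component is the identity, so $\iota$ embeds $E^a$ as a subbundle at every point of $S$.
We give $E^a$ the induced metric, which is smooth and moderate.

By (\ref{e-curv}), the endomorphism $\Theta(w,\bar w)$ of $E^{a-j}$ is at most $\theta_w^*\theta_w$.
Together with Lemma \ref{l-WP}, this gives
\begin{align}\label{e-1}
 R_{B_j}(w,\theta^js)\leqq|(\theta_w\otimes1)\theta^js|^2+2j\,|w|^2|\theta^js|^2 .
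\end{align}
The vector $(\theta_w\otimes1)\theta^js$ is the contraction of $\theta^{j+1}s$ with $w$ in one factor of $\Omega^{\otimes(j+1)}$. Hence
\begin{align}\label{e-2}
 |(\theta_w\otimes1)\theta^js|^2\leqq|w|^2|\theta^{j+1}s|^2 .
\end{align}
Multiplying a metric by a constant does not change $\Theta$.
By (\ref{e-1}), (\ref{e-2}) and $\theta^{\ell+1}s=0$, we obtain
\begin{align*}
 R_B(w,\iota(s))
 &=\sum_{j=0}^\ell\varepsilon^{-j}R_{B_j}(w,\theta^js)\\
 &\leqq|w|^2\Bigl(\varepsilon\sum_{j=1}^{\ell}\varepsilon^{-j}|\theta^js|^2+2\ell\sum_{j=0}^\ell\varepsilon^{-j}|\theta^js|^2\Bigr)\\
 &\leqq(2\ell+\varepsilon)\,|w|^2\,\|\iota(s)\|^2 .
\end{align*}
The assertion follows from (\ref{e-sub}).
\end{proof}

\begin{thm}\label{t-upper}
Let $V$ be a variation of Hodge structure of weight $k$ on $S$, and set $\ell_p=\sum_{i\geqq p}(2i-k)\rk E^i$.
For every $\varepsilon>0$, there is a moderate metric on $\det F^p$ with $\rho_{\det F^p}(w)\leqq(2\ell_p+\varepsilon)|w|^2$.
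In particular, $\det F^p\preceq2\ell_p\lambda$.
\end{thm}

\begin{proof}
Let $r=\rk F^p$ and $W=\bigwedge^rV$.
The highest Hodge index of $W$ is $a=\sum_{i\geqq p}i\rk E^i$, and the corresponding Hodge bundle is $\det F^p$.
Since $W$ has weight $kr$, Hodge symmetry shows that its lowest Hodge index is $kr-a=a-\ell_p$.
Thus Proposition \ref{p-key} applies with $\ell=\ell_p$.
The last statement follows from (\ref{e-WP}).
\end{proof}

Set $\gamma_k=\sum_{p+q=k}(p-q)^2h^{p,q}$.

\begin{prop}\label{p-G}
We have $G_k\preceq\gamma_k\lambda$ for all $k$.
If $n\geqq4$, then with $\delta$ as in Lemma \ref{l-K},
$$
 G_n\preceq\bigl(\gamma_n-(8n-4)-(4n-10)m-2\delta\bigr)\lambda .
$$
\end{prop}

\begin{proof}
Since $\sum_i(2i-k)h^{i,k-i}=0$, the numbers $\ell_p$ of $V_k$ satisfy
\begin{align}\label{e-sum}
 \sum_{p=1}^k2\ell_p=\sum_i2i(2i-k)h^{i,k-i}=\gamma_k .
\end{align}
The first assertion follows from Theorem \ref{t-upper}.

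Let $k=n\geqq4$, so that the indices $1,2,n-1,n$ are distinct.
We have $\ell_1=\ell_n=n$ and $\ell_2=\ell_{n-1}=n+(n-2)m$.
These four indices thus contribute $8n+(4n-8)m$ to (\ref{e-sum}).
On the other hand, (\ref{e-KS}) gives $\det E^{n-1}_n=m\lambda-K_S$.
By (\ref{e-dual}) and Lemma \ref{l-K},
\begin{align}\label{e-outer}
 \sum_{p\in\{1,2,n-1,n\}}\det F^p_n=(2m+4)\lambda-2K_S\preceq(2m+4-2\delta)\lambda .
\end{align}
We use (\ref{e-outer}) for these four indices and Theorem \ref{t-upper} for the others.
The resulting coefficient is $\gamma_n-8n-(4n-8)m+2m+4-2\delta$, as asserted.
\end{proof}

\section{Quasi-affineness}

\subsection{A criterion}

\begin{prop}\label{p-crit}
Let $U\subset S$ be a $\Gamma$-invariant Zariski open subset.
If $-\lambda\succeq0$ on $U$, then $U$ and $U/\Gamma$ are quasi-affine.
\end{prop}

\begin{proof}
Write $-\lambda=2(-\lambda)+\lambda$.
On the right-hand side, give $-\lambda$ a moderate metric with $\rho\geqq-\frac14|w|^2$, and give $\lambda$ the Hodge metric.
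By (\ref{e-WP}), we obtain an integer $a>0$ and a moderate metric $h$ on $L=\lambda^{-a}|_U$ with strictly positive curvature.

Extend $L$ to a line bundle $\overline L$ on a smooth projective compactification $\overline U$ with boundary divisor $D$.
Since $h$ is moderate, after replacing $\overline L$ by $\overline L(ND)$ for large $N$, the weight $-\log|e|_h^2$ of every local frame $e$ of $\overline L$ is locally bounded above.
This weight is plurisubharmonic outside $D$, so it extends to a plurisubharmonic function across $D$.
Thus $h$ is a singular metric on $\overline L$ with semipositive curvature current.

Fix an ample line bundle $H$ on $\overline U$ with a smooth metric $h_H$ of positive curvature.
Let $x\in U$, let $z$ be coordinates centered at $x$, and let $\eta$ be a cutoff function with compact support in this chart of $U$ and equal to $1$ near $x$.
The curvature of $h$ is strictly positive on the support of $\eta$.
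Hence, for all large $j$, the curvature current of the metric
$$
 h_H\cdot h^j\cdot\exp(-m\,\eta\log|z|^2)
$$
on $H\otimes\overline L^{\,j}$ dominates a K\"ahler form.
Let $\mathcal J$ be its multiplier ideal.
Since $\dim U=m$, the restriction $\mathcal J|_U$ is the ideal of the point $x$.
Nadel's vanishing theorem \cite[Theorem 5.11]{De} gives
$$
 H^1(\overline U,K_{\overline U}\otimes H\otimes\overline L^{\,j}\otimes\mathcal J)=0 .
$$
As $x$ is an isolated point of the zero scheme of $\mathcal J$, the bundle $K_U\otimes H\otimes\lambda^{-aj}$ has an algebraic section on $U$ which does not vanish at $x$.

Since $\lambda$ is ample on $U$, the bundle $(K_U\otimes H)^{-1}\otimes\lambda^{aj-1}$ is globally generated on $U$ for large $j$.
Multiplying sections, we obtain a section of $\lambda^{-1}$ on $U$ which does not vanish at $x$.
Therefore $\lambda^{-1}|_U$ is globally generated, and $\OO_U=\lambda\otimes\lambda^{-1}$ is ample.
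This means that $U$ is quasi-affine \cite[5.1.2]{EGA}.

Finally, let $y\in U/\Gamma$ and let $Y$ be an affine open neighborhood of $y$.
Since $U$ is quasi-affine, some $f\in\OO(U)$ vanishes outside the preimage of $Y$ and has no zero on the finite fiber over $y$.
The function $\prod_{g\in\Gamma}g^*f$ descends to $U/\Gamma$.
Its non-vanishing locus is a principal open subset of $Y$ containing $y$, and so it is affine.
Hence $\OO_{U/\Gamma}$ is ample.
\end{proof}

\subsection{Proof of the main theorems}

\begin{thm}\label{t-main}
The moduli space $\M$ is quasi-affine in each of the following cases.
\begin{enumerate}
\item $n$ is odd and $\chi(Z)>12\,b(Z)$.
\item $n$ is even and $\chi(Z)\geqq12\,b(Z)$.
\item $(-1)^n\chi(Z)<24$, and the period map of $V_k$ is constant whenever $n-k$ is odd.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{p-crit}, it suffices to find a rational number $t<0$ with $t\lambda\succeq0$ on $S$.
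Let $G_+$ and $G_-$ be the sums of the $G_k$ over even and odd $k$, respectively, and write $\chi=\chi(Z)$.
Proposition \ref{p-BCOV} reads
\begin{align}\label{e-rel}
 \frac{\chi}{12}\,\lambda=G_+-G_- .
\end{align}

(1) Proposition \ref{p-G} and (\ref{e-b}) give $G_+\preceq(b(Z)+2)\lambda$.
Lemma \ref{l-lower} gives $G_-\succeq2\lambda$.
By (\ref{e-rel}), we may take $t=b(Z)-\chi/12$.

(2) Here $n\geqq4$. Proposition \ref{p-G} and (\ref{e-b}) give $G_+\preceq(b(Z)-2\delta)\lambda$.
Since $G_-\succeq0$, we may take $t=b(Z)-2\delta-\chi/12$.

(3) By Lemma \ref{l-lower}, we have $(-1)^{n-k}G_k\succeq0$ for all $k$, and $G_n\succeq2\lambda$.
By (\ref{e-rel}), we may take $t=(-1)^n\chi/12-2$.
\end{proof}

For $n=4$, the Yukawa coupling is the section $\theta^4$ of $\operatorname{Sym}^4\Omega\otimes\lambda^{-2}$.
At each point of $S$ it is a quartic form in $m$ variables, and semistability refers to the action of $SL_m$ on such forms.

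\begin{thm}\label{t-low}
\begin{enumerate}
\item If $n=3$ and $h^{2,1}<h^{1,1}+12$, then $\M$ is quasi-affine.
\item If $n=4$ and $h^{1,1}\geqq h^{2,1}+3h^{3,1}$, then $\M$ is quasi-affine.
\item If $n=4$ and $h^{1,1}>h^{2,1}+h^{3,1}$, then the locus in $\M$ where the Yukawa coupling is semistable is quasi-affine.
\end{enumerate}
\end{thm}

\begin{proof}
(1) We have $b(Z)=-2$ and $\chi(Z)=2(h^{1,1}-h^{2,1})$. Apply Theorem \ref{t-main} (1).

(2) We have $b(Z)=(32+8m)-(28+6m)=2m+4$.
By the Riemann-Roch theorem (see \cite[\S 2]{KLRY}),
\begin{align}\label{e-chi4}
 \chi(Z)=6\,(8+h^{1,1}+h^{3,1}-h^{2,1}).
\end{align}
So the hypothesis is equivalent to $\chi(Z)\geqq12\,b(Z)$, and Theorem \ref{t-main} (2) applies.

(3) Let $U\subset S$ be the semistable locus.
Choose homogeneous $SL_m$-invariants of quartic forms, all of the same degree $d>0$ divisible by $m$, whose common zeros are the unstable forms.
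Their values on $\theta^4$ are sections of $K_S^{4d/m}\otimes\lambda^{-2d}$, and $U$ is the complement of their common zeros.
The Fubini-Study metric defined by these sections is moderate and semipositive on $U$.
Hence $2K_S\succeq m\lambda$ on $U$, and the equality in (\ref{e-outer}) gives $G_4\preceq(m+4)\lambda$ on $U$.

For even $k\neq4$, the variation $V_k$ has a single Hodge type, so $G_k\preceq0$.
Since $G_-\succeq0$, it follows from (\ref{e-rel}) and (\ref{e-chi4}) that on $U$
$$
 0\preceq\Bigl(m+4-\frac{\chi(Z)}{12}\Bigr)\lambda=\frac{h^{2,1}+h^{3,1}-h^{1,1}}{2}\,\lambda .
$$
The coefficient is negative, and Proposition \ref{p-crit} applies.
\end{proof}

\section{Some examples}

In the following examples the polarization is arbitrary.

\subsection{Deformations of Borcea-Voisin manifolds}

For a K3 surface with an antisymplectic involution, let $r$ be the rank of the invariant lattice, $N$ the number of fixed curves, and $g$ the sum of their genera.
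The Lefschetz formula gives $N-g=r-10$.

\begin{exa}
The associated Borcea-Voisin threefold (\cite{Bc}, \cite{Vo}) has $\chi=12(r-10)$ and $h^{2,1}=21-r+4g$.
By Theorem \ref{t-main} (1), its moduli space is quasi-affine whenever $r\geqq9$.
The Borcea-Voisin locus has dimension $21-r$.
So for $g>0$ it is a proper subvariety, and the statement does not reduce to one about K3 surfaces and elliptic curves.
\end{exa}

\begin{exa}
Take two such K3 surfaces, with invariants $(r_i,N_i,g_i)$.
Let $Z$ be the crepant resolution of the quotient of their product by the diagonal involution, obtained by blowing up the singular locus.
By \cite{Bc},
$$
 h^{1,1}=r_1+r_2+N_1N_2,\quad h^{2,1}=N_1g_2+N_2g_1,\quad h^{3,1}=40-r_1-r_2+g_1g_2 .
$$
By Theorem \ref{t-low} (2), $\M$ is quasi-affine if
$$
 (r_1-6)(r_2-6)\geqq56+4g_1g_2 .
$$
For instance, $(r_i,N_i,g_i)=(18,10,2)$ gives $(h^{1,1},h^{2,1},h^{3,1})=(136,40,8)$.
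Here $H^3(Z)$ contains the first cohomology of the fixed curves of genus $2$, which vary in moduli.
Thus $Z$ is not primitive, and (\ref{e-FL}) does not apply to it.
\end{exa}

\subsection{A series of examples in all dimensions}

\begin{exa}
Set $d=n+1$.
The hyperplanes $x_i=0$ and $x_i=\pm x_j$ in $\mathbb R^d$ define a smooth projective fan, whose rays are generated by the boundary lattice points of the cube $[-1,1]^d$.
Let $Z$ be a general anticanonical hypersurface of the corresponding toric variety.
It is a Calabi-Yau $n$-fold, and it is the Batyrev mirror \cite{Ba} of a hypersurface $X\subset(\mathbb P^1)^d$ of multidegree $(2,\dots,2)$.
By \cite{BB}, $h^{p,q}(Z)=h^{n-p,q}(X)$.

By the Lefschetz hyperplane theorem for $X$, the only nonzero off-diagonal Hodge numbers of $Z$ are $h^{n-q,q}=h^{q,n-q}=\binom dq$ for $q<n/2$.
In particular, $\dim\M=n+1$.
The adjunction formula for $X$ gives
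$$
 \chi(Z)=(-1)^n\chi(X)=2^d\bigl(D_d+(-1)^n\bigr),\qquad D_d=d!\sum_{j=0}^d\frac{(-1)^j}{j!}.
$$
If $n$ is odd, then $b(Z)=-2$ and $\chi(Z)>0$.
If $n=4$, then $b(Z)=14$ and $\chi(Z)=1440$.
If $n\geqq6$ is even, then $D_d>12d$ and
$$
 b(Z)\leqq\sum_{q=0}^d(d-2q)^2\binom dq=d\,2^d .
$$
By Theorem \ref{t-main}, $\M$ is quasi-affine for every $n\geqq3$.
For even $n\geqq6$, neither condition in (\ref{e-FL}) holds.
\end{exa}

\end{document}
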